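\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\nt}{{\sim}}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\K}{\mathcal K}
\begin{document}

\title{Non-finite axiomatizability of constant-domain semantics for relevant logics and for convergent Kripke frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} Asimulations are extended to a setting in which a model is compared with a finite chain of models. With their help it is proved that the predicate logic of constant-domain Routley--Meyer models for $\mathbf R$ has no axiomatization by finitely many schemes and truth-preserving rules, even if the variables of a scheme may stand for strings of variables of any length. Thus the incompleteness discovered by Fine admits no finite repair of this kind. It is further proved that no axiomatization, finite or infinite, uses schemes of bounded arity. Both results also hold for $\mathbf{TW}$, $\mathbf T$, $\mathbf E$, $\mathbf{RW}$ and $\mathbf{KR}$, and for the intuitionistic and modal predicate logics of convergent frames with constant domains.
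\end{quote}

\begin{quote}
{\bf Keywords.} asimulation, constant domains, relevant logic, intuitionistic logic, Barcan formula, finite axiomatizability.
\end{quote}

The simplest way to add quantifiers to a relational semantics is to let them range over one domain at all worlds. Fine \cite{F89} showed that the usual quantified version of the relevant logic $\mathbf R$ is incomplete for this reading of the Routley--Meyer semantics. Completeness was restored in \cite{F88} and \cite{MG} by changing the semantics, which left the problem of axiomatizing the constant-domain semantics itself. Convergent Kripke frames pose the same problem. Constant-domain intuitionistic logic with weak excluded middle is incomplete for them, and so is quantified $\mathbf{S4.2}$ with the Barcan formula \cite{Gh,SS,Cr}. In each case the frame conditions are first-order, so the valid formulas are recursively enumerable. As far as we know, it has remained open in each case whether finitely many schemes suffice. The nearest negative result known to us, \cite{Sk}, concerns expanding domains over a finite frame.

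We answer all three questions in the negative. Our transfer step is stated in terms adapted from Olkhovikov \cite{O13}, who reads non-classical formulas in arbitrary first-order structures, intended or not, and controls them by asimulations and their bounded versions, $k$-asimulations. We put the bound on one side only and use it to measure how well an unintended model imitates intended ones. Our quantifier clauses are those of \cite{MOU}, and our clauses for the relevant connectives are those of the directed bisimulations of \cite{Re}. Symmetric models on unintended frames already occur in the incompleteness proofs just cited, and our test formulas are modelled on the ones used there. Refuting finite axiomatizability by better and better imitations is familiar from algebraic logic \cite{HH}.

Section \ref{S:prel} fixes the semantics and the notion of a calculus. Section \ref{S:par} shows that each valid sentence is transferred by all $k$-asimulations with $k$ large enough. Section \ref{S:count} describes the general form of our countermodels, and Section \ref{S:main} constructs them and proves the main result, Theorem \ref{T:main}. Section \ref{S:end} discusses its scope.

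\section{Preliminaries}\label{S:prel}

Formulas are built from individual variables and predicate letters of all arities, including $0$, by means of $\bot,\wedge,\vee,\to,\nt,\forall,\exists$. A \emph{frame} is a tuple $(W,O,R,{}^*)$ with $\varnothing\ne O\subseteq W$, $R\subseteq W^3$ and ${}^*\colon W\to W$. No postulates are assumed. A \emph{model} adds a non-empty domain $D$ and an extension for each letter at each world. The symbols $\bot,\wedge,\vee,\forall,\exists$ are read classically at each world, and
\begin{align*}
w\Vdash\varphi\to\psi&\iff\text{for all $y,z$, if $Rwyz$ and $y\Vdash\varphi$ then $z\Vdash\psi$};\\
w\Vdash\nt\varphi&\iff w^*\nVdash\varphi.
\end{align*}
A formula is \emph{true} in a model if it holds at every world of $O$ under every assignment. We regard models as two-sorted first-order structures, so that $w\Vdash\varphi$ is a first-order condition. A submodel may have fewer worlds and fewer individuals.

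A Kripke frame $(W,S)$ is identified with the frame in which $O=W$, ${}^*$ is the identity, and $Rwyz$ means that $wSy$ and $y=z$. We put $\varphi\supset\psi:=\nt\varphi\vee\psi$, $\Box\varphi:=\nt\bot\to\varphi$ and $\Diamond:=\nt\Box\nt$. A poset is \emph{directed} if any two points have an upper bound.

We consider three kinds of semantics. Each has a class of \emph{intended} models, which contains a \emph{test class} $\K$.

\begin{itemize}
\item[(R)] A \emph{KR-frame} is a frame in which $O=\{o\}$, ${}^*$ is the identity, $R$ is invariant under permutations of its arguments, $Roab$ iff $a=b$, $Raaa$ always holds, and
\begin{equation}\label{E:pasch}
Rabx\text{ and }Rxcd\ \Longrightarrow\ \exists y\,(Rbcy\text{ and }Rayd).
\end{equation}
Fix any class of Routley--Meyer frames \cite{RLR} that satisfies \eqref{E:pasch} and contains all KR-frames. The classes for $\mathbf{TW}$, $\mathbf T$, $\mathbf E$, $\mathbf{RW}$, $\mathbf R$ and $\mathbf{KR}$ qualify. The intended models are the hereditary models on these frames. We use only the standard fact that in them $Roab$, $o\in O$ and $a\Vdash\varphi$ imply $b\Vdash\varphi$. The class $\K$ consists of all models on KR-frames.

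\item[(I)] The intended models are those on convergent preorders in which atoms persist upwards. Convergence means that any two successors of a world have a common successor. The class $\K$ consists of the persistent models on directed posets. Formulas without $\nt$ are called intuitionistic, and they persist whenever atoms do.

\item[(M)] Fix $i,j,i',j'\ge1$ and any class of Kripke frames that contains the directed posets and satisfies
\begin{equation}\label{E:geach}
wS^ia\text{ and }wS^{i'}b\ \Longrightarrow\ \exists y\,(aS^jy\text{ and }bS^{j'}y).
\end{equation}
The class of $\mathbf{S4.2}$-frames is an example. All models on these frames are intended, and $\K$ consists of the models on directed posets.
\end{itemize}

Each test class is elementary and closed under unions of chains. A formula is \emph{valid} if it is true in all intended models.

\begin{definition}
A \emph{rule} is a figure $\varphi_1,\dots,\varphi_l/\varphi$, and an axiom is a rule with $l=0$. A rule is \emph{sound} if it preserves truth in each intended model. A \emph{calculus} is a set of rules. A formula or calculus has \emph{width} at most $n$ if none of its atoms contains more than $n$ distinct variables.

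Let $e\ge1$. An \emph{$e$-instance} of a formula or rule is obtained as follows. Replace each variable $x$ by its own string $\vec x$ of $e$ distinct variables, and each quantifier by the corresponding block. Then replace each atom $P(x_1,\dots,x_r)$ by $\theta_P(\vec x_1,\dots,\vec x_r,\vec z)$, avoiding capture. Here $\theta_P$ is a formula chosen for $P$, and the \emph{parameters} $\vec z$ are further variables.

A \emph{derivation} uses instances of the rules of the calculus, renaming of bound variables, and substitution of variables for free variables. In case (I), the rules and the formulas $\theta_P$ must be intuitionistic.
\end{definition}

\begin{example}
The $1$-instances are the ordinary substitution instances. The scheme $\forall x(\varphi\vee\psi)\to\varphi\vee\forall x\psi$, with $x$ not free in $\varphi$, is given by the axiom $\forall x(p\vee Px)\to p\vee\forall xPx$. Generalization is the rule $Px/\forall xPx$. Modus ponens, adjunction and generalization are sound, and so is necessitation in case (M). Thus the usual Hilbert systems are finite sound calculi.
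\end{example}

Suppose we are given a model $M$, an $e$-instance of a sentence $\varphi$, and values for its parameters. The \emph{derived model} $M'$ has the frame of $M$ and the domain $D^e$, and interprets each $P$ by $\theta_P$. By induction on formulas, the instance holds at a world of $M$ iff $\varphi$ holds at that world in $M'$.

\section{A parametrized form of soundness}\label{S:par}

A \emph{position} of a model is a pair $(w,\vec a)$ consisting of a world and a finite sequence of individuals. We write $w$ when the sequence is empty.

\begin{definition}\label{D:asim}
An \emph{asimulation} between $N$ and $M$ is a relation $A$ from positions of either model to positions of the same length in the other, such that $(w,\vec a)A(w',\vec b)$ implies the following.
\begin{enumerate}
\item Every atom that holds of $\vec a$ at $w$ holds of $\vec b$ at $w'$.
\item If $Rw'y'z'$, there are $y,z$ with $Rwyz$, $(y',\vec b)A(y,\vec a)$ and $(z,\vec a)A(z',\vec b)$.
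\item $(w'^*,\vec b)A(w^*,\vec a)$.
\item For every $a$ there is $b$ with $(w,\vec aa)A(w',\vec bb)$.
\item For every $b$ there is $a$ with $(w,\vec aa)A(w',\vec bb)$.
\end{enumerate}
\end{definition}

\begin{example}
On Kripke frames $y=z$ and $y'=z'$. Clause 2 then asks for a successor of $w$ related to the given successor of $w'$ in both directions, which is the clause introduced in \cite{O13}.
\end{example}

\begin{lemma}\label{L:inv}
If $A$ is an asimulation, $(w,\vec a)A(w',\vec b)$ and $w\Vdash\varphi(\vec a)$, then $w'\Vdash\varphi(\vec b)$.
\end{lemma}
\begin{proof}
We use induction on $\varphi$, for both directions of $A$ at once. If $y',z'$ refute an implication at $w'$, then the worlds $y,z$ of clause 2 refute it at $w$. Clauses 1, 3, 4 and 5 handle atoms, $\nt$, $\exists$ and $\forall$, respectively. The other cases are immediate.
\end{proof}

\begin{definition}\label{D:kasim}
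Let $N_0\subseteq\dots\subseteq N_k$ be a chain of submodels. A \emph{$k$-asimulation} between this chain and $M$ is defined like an asimulation between $N_k$ and $M$, with one change. Where clause 2, 4 or 5 calls for witnesses in $N_k$, it is imposed only if the given position of $N_k$ lies in some $N_j$ with $j<k$, and for each such $j$ the witnesses must be available in $N_{j+1}$.
\end{definition}

\begin{theorem}\label{T:par}
Let $\K$ be an elementary class of models closed under unions of chains, and let the sentence $\varphi$ be true throughout $\K$. Then the following holds for all sufficiently large $k$. If $A$ is a $k$-asimulation between a chain $N_0\subseteq\dots\subseteq N_k$ of members of $\K$ and any model $M$, and $wAw'$ with $w$ in the set $O$ of $N_0$, then $w'\Vdash\varphi$.
\end{theorem}
\begin{proof}
Suppose there are counterexamples for arbitrarily large $k$. Take a first-order language describing two models $N$ and $M$, with constants $w,w'$, predicates for submodels $N_j$ of $N$ ($j\in\omega$), and a symbol for $A$ in each direction and each length of position. Consider the theory which says that:
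\begin{itemize}
\item $N_j\in\K$ and $N_j\subseteq N_{j+1}$, for each $j$;
\item $A$ satisfies clauses 1 and 3, and all clauses calling for witnesses in $M$;
\item for each $j$, the remaining clauses hold at positions of $N_j$, with witnesses in $N_{j+1}$;
\item $w$ lies in the set $O$ of $N_0$, $wAw'$, and $w'\nVdash\varphi$.
\end{itemize}
Any finite part of this theory is satisfied by a counterexample with $k$ large, on putting $N=N_k$. By compactness the theory has a model. In it $N_\omega=\bigcup_jN_j$ belongs to $\K$, so $w\Vdash\varphi$ in $N_\omega$. The restriction of $A$ is an asimulation between $N_\omega$ and $M$. Lemma \ref{L:inv} gives $w'\Vdash\varphi$, a contradiction.
\end{proof}

\section{The form of the countermodels}\label{S:count}

We start with the formulas to be refuted. Let $\Pi$ be a quantifier prefix in the variables $\vec x=x_1,\dots,x_h$, and let $\Pi'$ be its dual. For $E\subseteq D^h$, write $\Pi(E)$ for the statement $\Pi\,(\vec x\in E)$. This is monotone in $E$, and $\Pi'(E)$ holds iff $\Pi(D^h\setminus E)$ fails. Hence $\Pi(E)$ and $\Pi'(E')$ imply $E\cap E'\ne\varnothing$.

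Let $P,Q,G$ abbreviate the atoms $P\vec x,Q\vec x,G\vec x$. Let $p,q$ be propositional letters, and put $p'=p\wedge\nt q$ and $q'=q\wedge\nt p$. Define
\begin{align*}
\alpha&=\Pi'\big((Q\to q)\vee(G\to q)\big)\wedge\forall\vec x\,(P\wedge Q\to q),\\
\beta&=(p\to\Pi\,Q)\wedge\forall\vec x\,\big(G\vee(p\to P)\big),\\
\gamma&=\Pi'\big((p\to q\vee P)\vee(q\to p\vee P)\big),\\
\delta&=\Pi'\big(\Box^i(p'\supset\Box^jP)\vee\Box^{i'}(q'\supset\Box^{j'}P)\big).
\end{align*}
The \emph{test formula} $\chi_\Pi$ is
\begin{align*}
&\alpha\to\big(\beta\to q\vee(p\to q)\big)&&\text{in case (R)},\\
&\gamma\wedge(\Pi'P\to\bot)\to(p\to q)\vee(q\to p)&&\text{in case (I)},\\
&\delta\wedge\Diamond^ip'\wedge\Diamond^{i'}q'\supset\Diamond^{i+j}\Pi'P&&\text{in case (M)}.
\end{align*}
For $\Pi=\exists x$, the first of these is a variant of Fine's unprovable formula.

\begin{lemma}\label{L:valid}
Every $\chi_\Pi$ is valid.
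\end{lemma}
\begin{proof}
(R) Suppose not. By heredity there are worlds with $Rabx$, $Rxcd$, $a\Vdash\alpha$, $b\Vdash\beta$, $x\nVdash q$, $c\Vdash p$ and $d\nVdash q$. Take $y$ as in \eqref{E:pasch}. From $Rbcy$ we get $y\Vdash\Pi\,Q$. So some tuple satisfies both $Q$ at $y$ and $(Q\to q)\vee(G\to q)$ at $a$. Fix this tuple. Since $Rayd$, the first disjunct fails at $a$, and so $a\Vdash G\to q$. Since $Rabx$, we get $b\nVdash G$. Hence $b\Vdash p\to P$ and $y\Vdash P$. Now $Rayd$ and the second conjunct of $\alpha$ give $d\Vdash q$, a contradiction.

(I) Suppose $w\Vdash\gamma$ and $w\nVdash(p\to q)\vee(q\to p)$. Then $w$ has successors $a\Vdash p'$ and $b\Vdash q'$, which have a common successor $y$. Every tuple satisfying the disjunction in $\gamma$ at $w$ satisfies $P$ at $a$ or at $b$, and hence at $y$. So $y\Vdash\Pi'P$ and $w\nVdash\Pi'P\to\bot$.

(M) Let the antecedent hold at $w$. Take $a\Vdash p'$ and $b\Vdash q'$ with $wS^ia$ and $wS^{i'}b$, and take $y$ from \eqref{E:geach}. Every tuple satisfying the disjunction in $\delta$ at $w$ satisfies $P$ at $y$. So $y\Vdash\Pi'P$, and $wS^{i+j}y$.
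\end{proof}

The next notion lets us treat the three cases together.

\begin{definition}
A \emph{skeleton} is a non-empty set $X$, partitioned into \emph{plain} and \emph{split} elements, together with:
\begin{itemize}
\item an involution $v\mapsto\bar v$ of the split elements, without fixed points;
\item a transitive antisymmetric relation $\sq$ such that $x\sq y$ only if $x$ is plain, and $x\sq x$ for all plain $x$.
\end{itemize}
It is \emph{directed} if any two elements have a common lower bound. The \emph{neighbours} of a split element $v$ are $\bar v$ and the elements $u\sq v$.

The frame $T(X)$ has the worlds $X\cup\{o,m\}$, where $o,m$ are new, $O=\{o\}$ and ${}^*$ is the identity. A triple containing $o$ is in $R$ iff its other two entries are equal. A triple without $o$ is in $R$ unless, in some order, it consists of $m$, a split $v$, and a world that is not a neighbour of $v$.

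The poset $K(X)$ consists of the plain elements and of three points $v_0,v_1,v_2$ for each split $v$. Its order is generated by
\[
v_0\le v_1,\quad v_0\le v_2,\quad v_1\le u\ \text{ if }u\sq v,\quad v_2\le u\ \text{ if }u\sq\bar v,
\]
and by $u'\le u$ for plain $u\sq u'$.

The \emph{frame of $X$} is $T(X)$ in case (R), and $K(X)$ in cases (I) and (M).
\end{definition}

\begin{lemma}\label{L:dir}
If $X$ is directed, then $T(X)$ is a KR-frame and $K(X)$ is a directed poset.
\end{lemma}
\begin{proof}
In $K(X)$ every point lies below a plain one, and any two plain points have an upper bound. For $T(X)$ only \eqref{E:pasch} needs checking. If $a$, $b$, $c$ or $d$ equals $o$, take $y=d$, $c$, $b$ or $a$, respectively. Otherwise take a plain $y$ with $y\sq v$ for every split $v$ among $a,b,c,d$.
\end{proof}

\begin{definition}
Let $X,Y$ be skeletons and let $Y_0$ be a subskeleton of $Y$. A relation ${\approx}\subseteq X\times Y$ is a \emph{matching of $X$ into $Y$ over $Y_0$} if the following hold, where $y$ is called a partner of $x$ when $x\approx y$.
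\begin{itemize}
\item[(a)] Partners are both plain or both split, and in the latter case $x\approx y$ implies $\bar x\approx\bar y$.
\item[(b)] Every $x$ has a partner, and any $x\sq x'$ have partners $y\sq y'$.
\item[(c)] If $x\approx y$ and $y\in Y_0$, then every $x'\sq x$ has a partner $y'\sq y$, and every $x'\sqsupseteq x$ has a partner $y'\sqsupseteq y$.
\end{itemize}
We omit ``over $Y_0$'' when $Y_0=Y$. We extend $\approx$ to worlds by putting $o\approx o$, $m\approx m$, and $x_l\approx y_l$ for split $x\approx y$ and $l=0,1,2$.
\end{definition}

\begin{lemma}\label{L:match}
Let $\approx$ be such a matching, and let $w\approx w'$ with $w'$ in the frame of $Y_0$. If $Rwyz$ in the frame of $X$, then $y,z$ have partners $y',z'$ with $Rw'y'z'$ in the frame of $Y$.
\end{lemma}
\begin{proof}
For $K(X)$ this follows directly from (a) and (c). Consider $T(X)$. If $w=o$, then $y=z$, and we choose one partner for both. If $y=o$, then $z=w$, and we take $y'=o$ and $z'=w'$. The case $z=o$ is the same.

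Now let the triple avoid $o$. Unless it contains both $m$ and a split element, any partners will do. In the remaining case it consists of $m$, a split $v$, and a neighbour of $v$. If $w=m$, use (a) and (b) to match the other two entries. If $w\ne m$, keep $m$ and use (a) or (c) to match the third entry.
\end{proof}

\begin{definition}\label{D:obs}
A \emph{$\Pi$-obstruction} consists of a skeleton $U$ with a split element, a non-empty set $D$, and sets $E_u\subseteq D^h$ for $u\in U$, such that:
\begin{itemize}
\item $u\sq v$ implies $E_u\subseteq E_v$;
\item $\Pi(E_u)$ holds for every $u$;
\item $\Pi(E_v\cap E_{\bar v})$ fails for every split $v$.
\end{itemize}
Its \emph{model} has the frame of $U$, the domain $D$, and the following valuation.

On $T(U)$, the letter $p$ holds only at $m$, and $q$ fails only at $m$. The extension of $Q$ is $E_u$ at a plain $u$, is $E_{\bar v}$ at a split $v$, and is empty at $o$ and $m$. At every world $P$ is the complement of $Q$. The extension of $G$ is $E_v$ at a split $v$ and is empty elsewhere.

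On $K(U)$, the letter $p$ fails exactly at the points $v_0,v_2$, and $q$ fails exactly at the points $v_0,v_1$. The \emph{complement} of the extension of $P$ is $E_u$ at a plain $u$, and is $D^h$, $E_v$, $E_{\bar v}$ at $v_0$, $v_1$, $v_2$, respectively. This valuation is persistent.

In both cases all other letters have empty extensions.
\end{definition}

\begin{lemma}\label{L:false}
The formula $\chi_\Pi$ is not true in the model of a $\Pi$-obstruction.
\end{lemma}
\begin{proof}
Fix a split $v$, and note that $\Pi'$ holds of the complement of $E_v\cap E_{\bar v}$.

In $T(U)$, a split world $w$ satisfies $\varphi\to q$ iff $\varphi$ fails at all its neighbours, and it satisfies $p\to\varphi$ iff $\varphi$ holds at all its neighbours. At every neighbour of $w$, the formula $\Pi\,Q$ holds and the extension of $Q$ is included in $E_w$. So $v$ satisfies $Q\to q$ outside $E_v$ and $G\to q$ outside $E_{\bar v}$. As $P\wedge Q$ never holds, $v\Vdash\alpha$. The world $\bar v$ satisfies $p\to\Pi\,Q$. It satisfies $G$ on $E_{\bar v}$ and $p\to P$ outside $E_{\bar v}$. So $\bar v\Vdash\beta$. Finally, $Rv\bar vm$ holds, and $m\nVdash q\vee(p\to q)$ because $Rmmm$. Hence $o\nVdash\chi_\Pi$.

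In $K(U)$, the only successor of $v_0$ satisfying $p'$ is $v_1$, and the only one satisfying $q'$ is $v_2$. Therefore $\gamma$ and $\delta$ hold at $v_0$. But $\Pi'P$ holds nowhere, so $v_0\nVdash\chi_\Pi$ in both cases.
\end{proof}

\section{The main result}\label{S:main}

Our first obstruction is designed so that many steps are needed to detect it. Fix $n\ge1$ and put $h=2n+1$. Let $D$ be the tree of sequences of natural numbers of length at most $h$. The length of a node is its \emph{level}, and the nodes of level $h$ are the leaves. A \emph{subtree} is a non-empty subset closed under initial segments.

\begin{definition}
A \emph{labelling} of a subtree gives each node one of the labels $0,1,\pm,+,-$. The root has label $1$ or $\pm$, and the labelling is accordingly called plain or split. The labels \emph{permitted} for a child are determined by the label and level of its parent:
\[
\begin{array}{l|ccc}
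&0&1&\pm\\\hline
\text{even level below }2n&0&0,\ 1&0,\ \pm\\
\text{odd level}&0&1&1,\ \pm\\
\text{level }2n&0&0,\ 1&+,\ -
\end{array}
\]
A labelling of $D$ is \emph{full} if each non-leaf has infinitely many children with each permitted label.

Let $[u]$ be the set of nodes that $u$ labels $1$, $\pm$ or $+$. For split $v$, obtain $\bar v$ by exchanging $+$ and $-$. For labellings of the same subtree, $u\sq v$ means that $u$ is plain and $[u]\subseteq[v]$. The full labellings form a skeleton $U$.
\end{definition}

For full $u$, the table gives the following fact:
\begin{quote}
$(\dagger)$ A non-leaf in $[u]$ of odd level has all its children in $[u]$. One of even level has infinitely many children in $[u]$ and infinitely many outside it.
\end{quote}

\begin{lemma}\label{L:hom}
Let $F$ be a finite subtree.
\begin{enumerate}
\item Every labelling of $F$ extends to a full one.
\item If $u,v\in U$ and $f$ is an isomorphism of $F$ onto a subtree with $v\circ f=u|F$, then $f$ extends to an automorphism $g$ of $D$ with $v\circ g=u$.
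\item Labellings $\mu\sq\nu$ of $F$ have full extensions $u\sq v$. Either one of these extensions may be prescribed.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), work level by level, distributing the permitted labels among the children outside $F$. For (2), also work level by level. Two nodes already matched have the same level and label. For each permitted label, both have a countably infinite set of unmatched children with that label, and we match these sets bijectively.

For (3), extend $\nu$ to a full $v$. Extend $\mu$ by giving a node outside $F$ the label $1$ if it lies in $[v]$ and its parent has received $1$, and the label $0$ otherwise. By $(\dagger)$ the result is a full labelling $u\sq v$. By (2), an automorphism fixing $F$ pointwise moves either member of this pair to a prescribed extension.
\end{proof}

Let $\Pi_n=\exists x_1\forall x_2\exists x_3\dots\exists x_h$. Given $(s_1,\dots,s_h)\in D^h$, let $s_0$ be the root, and call an index $l$ \emph{illegal} if $s_l$ is not a child of $s_{l-1}$. Put the tuple in $E_u$ if its first illegal index is even, or if it has no illegal index and $s_h\in[u]$.

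\begin{lemma}\label{L:tree}
These data form a $\Pi_n$-obstruction.
\end{lemma}
\begin{proof}
Clearly $u\sq v$ implies $E_u\subseteq E_v$. Read the prefix as a game. By $(\dagger)$, the existential player can keep the play inside $[u]$ for as long as the opponent moves legally. Hence $\Pi_n(E_u)$.

Let $v$ be split. Let the universal player move legally, choosing a child with $v$-label $\pm$ whenever there is one. Either the first illegal index is odd, or the play ends in a leaf labelled $0$, $+$ or $-$. Such a leaf is not in $[v]\cap[\bar v]$. So $\Pi_n(E_v\cap E_{\bar v})$ fails.
\end{proof}

Let $M_n$ be the model of this obstruction. An automorphism $g$ of the tree acts on $U$ by $u\mapsto u\circ g^{-1}$. It thereby induces an automorphism of $M_n$, and so it preserves every formula.

We now approximate $U$ by finite directed skeletons.

\begin{definition}
A \emph{network} $(X,F,\lambda)$ consists of a finite skeleton $X$, a finite subtree $F$, and labellings $\lambda_x$ of $F$ for $x\in X$. We require that $\lambda_x$ be plain iff $x$ is, that $\lambda_{\bar x}=\overline{\lambda_x}$, and that $x\sq y$ imply $\lambda_x\sq\lambda_y$. An \emph{extension} of a network enlarges $X$ and $F$ without changing the old labels or the relations between old elements.

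A node $s\in F$ is a \emph{conflict} if there are $z$ and a split $y$ such that
\[
z\sq y,\qquad z\sq\bar y,\qquad\lambda_z(s)=1,\qquad\lambda_y(s)=\pm.
\]
The network has \emph{rank} at most $j$ if all its conflicts have level at most $j$.
\end{definition}

By the table, the parent of a conflict is a conflict.

\begin{example}\label{X:bottom}
Add to a network a new plain element below all the others, whose labelling is $1$ at the root and $0$ elsewhere. The skeleton becomes directed, and no node other than the root becomes a conflict.
\end{example}

An \emph{$x$-bush} at a non-leaf $s$ is a set $B$ of proper descendants of $s$ with the following two properties. The parent of each member of $B$ is in $B\cup\{s\}$. Each non-leaf in $B\cup\{s\}$ has $e$ children in $B$ with each permitted $\lambda_x$-label. Here $e\ge1$ is a fixed number.

\begin{lemma}\label{L:grow}
A network $(X,F,\lambda)$ of rank at most $j<2n$ has an extension $(X',F',\lambda)$ of rank at most $j+1$, with $X'$ directed and with a set $X\subseteq X^\circ\subseteq X'$, such that:
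\begin{enumerate}
\item every labelling of $F$ equals $\lambda_x|F$ for some $x\in X^\circ$;
\item if $x\in X^\circ$, then every labelling $\mu\sq\lambda_x|F$ equals $\lambda_y|F$ for some $y\sq x$, and likewise with $\sqsupseteq$ in both places;
\item for all $x\in X$ and all non-leaves $s\in F$, the set $F'\setminus F$ contains an $x$-bush at $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{New elements.} We add elements one at a time. A new plain $y$ comes with $y\sq y$. A new split $y$ comes with a new $\bar y$, which is not yet $\sq$-related to anything.

First add an unrelated element for each labelling of $F$. This gives $X^\circ$. Next add the elements required by (2). To put $y$ below $x$, declare $y\sq x$, and $y\sq z$ for all $z\sqsupseteq x$. To put $y$ above $x$, declare $z\sq y$ for all $z\sq x$. Each step yields an extension of the network.

These steps create no conflicts. A new split element has no common lower bound with its twin when it is added. An element put below a split $x$ lies below no other split element. If $y$ is put below a plain $x$, then any conflict witnessed by $y$ is already witnessed by $x$. Other new plain elements lie below no split element. Finally, apply Example \ref{X:bottom}. We obtain a directed $X'$, and the rank is still at most $j$.

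\emph{New nodes.} For each $x\in X$ and each non-leaf of $F$, choose a finite set of unused descendants, and extend $\lambda_x$ to it so that it becomes an $x$-bush. Take these bushes pairwise disjoint and disjoint from $F$, and let $F'$ be their union with $F$. On the bush chosen for $x$, we define the other labellings level by level. Let $t$ be a node of the bush and let $s$ be its parent.

\emph{Case 1: $x$ is split and $s$ has odd level.} The label for $\bar x$ is determined by that for $x$. Every other element gives $t$ the label it gives $s$.

\emph{Case 2: $x$ is plain and $s$ has odd level.} Every element gives $t$ the label it gives $s$, except that $\pm$ becomes $1$.

In both cases $t\in[\lambda_y]$ iff $s\in[\lambda_y]$, for all $y$. So the required inclusions are preserved.

\emph{Case 3: $x$ is split and $s$ has even level.} All plain elements give $t$ the label $0$. The remaining split elements use any permitted labels compatible with the involution. The inclusions hold trivially at $t$.

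\emph{Case 4: $x$ is plain and $s$ has even level.} Let $Y=\{y\mid x\sq y\}$ if $\lambda_x(t)=1$, and let $Y=\varnothing$ otherwise. Note that $s\in[\lambda_y]$ for all $y\in Y$. A plain element gives $t$ the label $1$ if it belongs to $Y$, and $0$ otherwise. A split element $y$ gives $t$ the label it gives $s$, unless this label is $\pm$ and $s$ has level $2n$. In that event we give $t$ opposite signs for $y$ and $\bar y$, using $+$ for a member of $Y$.

This is possible unless both $y$ and $\bar y$ are in $Y$, in which case $s$ is a conflict of level $2n$. But there is no such conflict in $F$, since $j<2n$. Nor can $s$ be a new node, for Case 2 would then have removed its labels $\pm$. Thus $t\in[\lambda_y]$ for all $y\in Y$. Since $Y$ is upward closed, the inclusions hold at $t$.

A node labelled by Case 2 or Case 3 is not a conflict. In any one bush, one of any two consecutive levels is labelled by one of these cases. The parent of a new conflict is itself a conflict, so it must lie in $F$. Hence every new conflict has level at most $j+1$.
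\end{proof}

\begin{theorem}\label{T:tree}
Let the sentence $\varphi$ be true throughout the test class $\K$. For all sufficiently large $n$, every $e$-instance of $\varphi$, for every $e$, is true in $M_n$. In case (I), the substituted formulas are assumed to be intuitionistic.
\end{theorem}
\begin{proof}
Take $n$ so large that Theorem \ref{T:par} applies to $\varphi$ with $k=2n$. Fix an $e$-instance, values for its parameters, and a world $w'\in O$ of $M_n$. Let $M'$ be the derived model, and let $F_0$ be a finite subtree containing the values of the parameters. Every automorphism of $D$ fixing $F_0$ pointwise induces an automorphism of $M'$. We must show that $w'\Vdash\varphi$ in $M'$.

\emph{The chain.} Let $u\in U$ be the element from which $w'$ arises, or any element if $w'=o$. Take one element with labelling $u|F_0$, add its twin if it is split, and apply Example \ref{X:bottom}. This gives a directed network $(X_0,F_0,\lambda)$ of rank $0$. Lemma \ref{L:grow} gives successive extensions $(X_j,F_j,\lambda)$ for $j\le2n$.

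Let $N_j$ have the frame of $X_j$ and the domain $F_j^e$. For each $x\in X_{2n}$, choose a full extension $\hat x$ of the labelling $\lambda_x$ of $F_{2n}$. Extend the map $x\mapsto\hat x$ to worlds by fixing $o$ and $m$ and keeping subscripts. An atom is to hold of given individuals at $w$ iff it holds of them at $\hat w$ in $M'$. The models $N_j$ form a chain.

\emph{The relation.} For a sequence $\vec a$ of elements of $D^e$, let $\langle\vec a\rangle$ be the subtree generated by $F_0$ and all the nodes occurring in $\vec a$. Suppose that $\vec a$ is from $N_{2n}$, and that an isomorphism $f\colon\langle\vec a\rangle\to\langle\vec b\rangle$ fixes $F_0$ pointwise and takes $\vec a$ to $\vec b$. For $x\in X_{2n}$ and $u\in U$, write
\[
x\approx_fu\iff u\circ f=\lambda_x|\langle\vec a\rangle,
\]
and extend this to worlds as before. Put $(w,\vec a)Z(v,\vec b)$ if there is such an $f$ with $w\approx_fv$. By the choice of $X_0$, we have $wZw'$ for some $w$ in the set $O$ of $N_0$. We claim that $A=Z\cup Z^{-1}$ is a $2n$-asimulation.

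Let $(w,\vec a)Z(v,\vec b)$ by way of $f$. By Lemma \ref{L:hom}(2), $f$ extends to an automorphism $g$ of $D$ taking $\hat w$ to $v$. (If $w$ is $o$ or $m$, any extension of $f$ does this.) So the two positions satisfy the same atoms. Also, any individual $a$ of $N_{2n}$ is answered by $g(a)$. Clause 3 holds because $A$ is symmetric and ${}^*$ is the identity. By Lemma \ref{L:hom}(1) and (3), $\approx_f$ is a matching of $X_{2n}$ into $U$. Lemma \ref{L:match} therefore supplies the witnesses in $M'$ for clause 2.

It remains to find witnesses in $N_{j+1}$ when $(w,\vec a)$ lies in $N_j$ and $j<2n$. We use Lemma \ref{L:grow} for the passage from $X_j$ to $X_{j+1}$.

First consider worlds. Given $u\in U$, extend $f$ to any automorphism $g$. By Lemma \ref{L:grow}(1), $(u\circ g)|F_j$ is the labelling of $F_j$ attached to some $x\in X^\circ$, and then $x\approx_fu$. Next let $x\in X^\circ$, $x\approx_fu$ and $u'\sq u$. Choose $g$ extending $f$ with $u\circ g=\hat x$. Then $(u'\circ g)|F_j\sq\lambda_x|F_j$, so Lemma \ref{L:grow}(2) gives $x'\sq x$ with $x'\approx_fu'$. The case $u'\sqsupseteq u$ is the same. These facts show that the converse of $\approx_f$ is a matching of $U$ into $X_{j+1}$ over $X_j$. Lemma \ref{L:match} gives the required worlds.

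Now let $b\in D^e$. Let $x\approx_fu$ be the elements from which $w$ and $v$ arise. If these worlds are $o$ or $m$, take any pair $x\approx_fu$ with $x\in X_j$. Every node has at most $e$ children in $\langle\vec bb\rangle\setminus\langle\vec b\rangle$. So we can extend $f^{-1}$ level by level to an embedding of $\langle\vec bb\rangle$ into $F_{j+1}$, sending the additional nodes into the $x$-bushes and matching $u$-labels with $\lambda_x$-labels. The image $a$ of $b$ satisfies $(w,\vec aa)Z(v,\vec bb)$. This proves the claim.

\emph{Conclusion.} By Lemma \ref{L:dir}, the frames of the $N_j$ are of the kind required by $\K$. In case (I) we also need persistence. Let $w\le y$ in $N_{2n}$, and let an atom hold of $\vec a$ at $w$. We have $(w,\vec a)Z(\hat w,\vec a)$, and hence $(y,\vec a)Z(v,\vec a)$ for some $v\ge\hat w$. Since $M'$ is persistent, the atom holds at $v$, and so at $y$. Thus all $N_j$ belong to $\K$, and Theorem \ref{T:par} gives $w'\Vdash\varphi$.
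\end{proof}

A second obstruction deals with infinitely many axioms at once.

\begin{theorem}\label{T:width}
Let $n\ge1$ and $\Pi=\exists x_1\dots\exists x_{n+1}$. There is a $\Pi$-obstruction whose model makes true every $1$-instance of every sentence of width at most $n$ that is true throughout $\K$. In case (I), the substituted formulas are again intuitionistic.
\end{theorem}
\begin{proof}
Let $D$ be the disjoint union of countably infinite \emph{blocks} $D_0,D_1,\dots$. An \emph{edge} is an $(n+1)$-element subset of a block. For a finite set $C$ of colours, call a $C$-colouring of the edges of a block \emph{generic} if it is the Fra\"{\i}ss\'e limit of the finite $C$-colourings of $(n+1)$-element sets. We use two standard consequences of the extension property of such limits \cite[Chapter 7]{Ho}. Every finite partial isomorphism between two generic $C$-colourings extends to an isomorphism. Merging two colours of a generic colouring gives a generic colouring.

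The plain elements of $U$ are the $\{0,1\}$-colourings of all edges that are constantly $0$ on finitely many blocks, called \emph{dead}, and generic on the others. The split elements are the $\{0,+,-\}$-colourings that are generic on every block. The involution exchanges $+$ and $-$. Let $[u]$ be the set of edges coloured $1$ or $+$, and let $u\sq v$ mean that $u$ is plain and $[u]\subseteq[v]$. Let $E_u$ consist of the tuples enumerating a member of $[u]$. Every $E_u$ is non-empty, and $E_v\cap E_{\bar v}=\varnothing$. So we have a $\Pi$-obstruction. Permutations of $D$ preserving each block induce automorphisms of its model.

Fix a sentence $\varphi$ as in the statement, a $1$-instance, and values for its parameters. Let $B$ be a non-empty union of finitely many blocks containing these values. Form the derived model $M'$, and make all letters false of tuples with more than $n$ distinct entries. This does not affect $\varphi$, and it preserves persistence in case (I).

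Call two elements of $U$ equivalent if they are of the same kind, agree on $B$, and have the same dead blocks. Let $X$ be the quotient, with the induced involution. Put the class of $u$ below that of $v$ if $u$ is plain, $[u]\subseteq[v]$ on $B$, and every block dead for $v$ is dead for $u$. Then $X$ is a skeleton. It is directed: for a lower bound of two classes, declare dead the blocks of $B$ and all the blocks dead for either class.

The quotient map is a matching of $U$ into $X$. To see that its converse is a matching of $X$ into $U$, it suffices to check (c). Let $u\in U$, and let a class below or above that of $u$ be given. We construct a representative $u'$ of this class. Its values on $B$ and on its dead blocks are prescribed. On any other block that is dead for $u$, take any generic colouring of the required kind. This case arises only for a class above that of $u$. On each remaining block take a generic colouring of the required kind with $[u']=[u]$ there, which exists by the two facts quoted. Then $u'\sq u$ or $u\sq u'$, as required.

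Let $u,v$ be equivalent, and let $\vec a$ have at most $n$ distinct entries. These entries contain no edge. So on each block outside $B$, the identity on these entries extends to a permutation carrying $u$ to $v$. Together with the identity on $B$, these permutations induce an automorphism of $M'$ that fixes $\vec a$ and takes $u$ to $v$.

Hence the valuation of $M'$ factors through the quotient map, and defines a model $N$ on the frame of $X$ with domain $D$. Relate each position $(w,\vec a)$ of $M'$, in both directions, to the position consisting of the image of $w$ and the same $\vec a$. By Lemma \ref{L:match} this is an asimulation. By the same lemma $N$ is persistent if $M'$ is. So $N\in\K$ by Lemma \ref{L:dir}, and Lemma \ref{L:inv} shows that $\varphi$ is true in $M'$.
\end{proof}

\begin{theorem}\label{T:main}
The following hold for each of the semantics (R), (I) and (M).
\begin{enumerate}
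\item No finite calculus of sound rules derives all valid formulas, even if $e$-instances are allowed for all $e$. Indeed, it derives only finitely many of the formulas $\chi_{\Pi_n}$.
\item No calculus of sound rules and of bounded width, finite or infinite, derives all valid formulas by means of ordinary substitution instances.
\end{enumerate}
\end{theorem}
\begin{proof}
Given a sound rule, let $\sigma$ be the conjunction of the universal closures of its premises, and let $\tau$ be the universal closure of its conclusion. The empty conjunction is $\nt\bot$. Associate with the rule the sentence $\sigma\supset\tau$ in case (R), and $\Box\sigma\supset\tau$ in cases (I) and (M). This sentence has the same width as the rule, and it is true throughout $\K$. In case (R) this is because $O$ is a singleton and ${}^*$ is the identity. In the other cases, apply soundness to the submodel generated by a world satisfying $\Box\sigma$.

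Suppose all $e$-instances of the associated sentence are true in the model of an obstruction. Then all $e$-instances of the rule preserve truth in that model. The operations on variables allowed in derivations preserve truth in every model.

For (1), apply Theorem \ref{T:tree} to the finitely many associated sentences. For all large $n$, every derivable formula is true in $M_n$. But $\chi_{\Pi_n}$ is valid by Lemma \ref{L:valid}, and it is not true in $M_n$ by Lemmas \ref{L:false} and \ref{L:tree}. For (2), argue in the same way with the model of Theorem \ref{T:width}, where $n$ bounds the width.
\end{proof}

\section{Conclusion and further research}\label{S:end}

By Theorem \ref{T:main}, no finite list of additional schemes completes quantified $\mathbf R$, quantified $\mathbf{S4.2}$ with the Barcan formula, or the constant-domain logic of weak excluded middle for their constant-domain semantics. Any axiomatization by ordinary schemes and sound rules needs letters of unbounded arity and unboundedly many individual variables.

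The proof gives slightly more. Soundness was used only on the test classes, so in case (R) the rule of disjunctive syllogism may be added. The relevant test formulas contain neither $\nt$ nor $\bot$, so the theorem holds for the positive fragments. It also survives the addition of Boolean negation and fusion. In KR-frames and in the frames $T(X)$ these are expressed by $\nt\varphi$ and $\nt(\varphi\to\nt\psi)$.

Three questions remain. We do not know whether the formulas $\chi_\Pi$, or a natural family generalizing them, give a complete infinite axiomatization. Our argument does not cover rules that preserve validity without preserving truth in models, such as rules requiring a predicate letter to be fresh. Finally, it does not apply to relevant logics without postulate \eqref{E:pasch}, such as $\mathbf B$, or to those not contained in $\mathbf{KR}$, such as $\mathbf{RM}$.

\end{document}
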